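# Geometric optics for Rayleigh waves in curved elastic bodies and under arbitrary loads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We justify weakly nonlinear geometric optics for Rayleigh waves of wavelength $\varepsilon$ in smooth hyperelastic bodies of any dimension $d\ge2$. The boundary may be curved, and the material may be heterogeneous, anisotropic and prestressed. The profile of the load is smooth and bounded, and need not decay or be periodic. The exact solution follows a nonlocal Burgers equation for as long as the phase and the amplitude stay smooth. The relative error is $O(\varepsilon)$ for pulses, which is optimal, and $O(\varepsilon|\log\varepsilon|)$ in general. For the isotropic half-plane we remove the WKB hypothesis altogether. Every load of size $\varepsilon^2$ varying on the scale $\varepsilon$ produces a solution with a uniform lifespan, described by two decoupled amplitude equations up to a relative error $O(\varepsilon^{1/2-\delta})$.

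## 1. General introduction

This paper studies the response of a hyperelastic body $\Omega\subset\mathbb R^d$ to a small, rapidly varying surface load. The displacement solves
$$\rho\,\partial_t^2u-\operatorname{div}\partial_FW(t,x,\nabla u)=0\ \text{ in }\Omega,\qquad \partial_FW(t,x,\nabla u)\,n=g^\varepsilon\ \text{ on }\partial\Omega,\tag{1.1}$$
with $u=0$ for $t\le0$. The load has wavelength $\varepsilon$ and size $\varepsilon^2$. If it resonates with Rayleigh waves, it produces strains of order $\varepsilon$, and the nonlinearity acts at leading order. Two questions arise.

1. Does the lifespan of the solution stay bounded below as $\varepsilon\to0$?
2. How accurately, and for how long, does geometric optics describe the solution?

The formal theory goes back to Lardner [La] and Hunter [H1], and its variational form is given in [BC]. It leads to a nonlocal Burgers equation, the *amplitude equation*, which is well posed in Sobolev spaces [H2, B, CW]. Marcou [M] justified it for surface wavetrains in first order systems.

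For elasticity, both questions were first answered by Coulombel and Williams [CW], building on Sablé-Tougeron [ST]. They take a homogeneous isotropic half-plane, an analytic energy and a load $\varepsilon^2G(t,x,\phi/\varepsilon)$ with a linear Rayleigh phase $\phi$. On a short time interval they obtain a relative error $O(\varepsilon^{1/4-\delta})$ for pulses and $O(\varepsilon^{1/2})$ for wavetrains. Wheeler and Williams [WW] then treated periodic wavetrains to all orders in a Saint Venant–Kirchhoff half-space of any dimension. For curved boundaries and variable coefficients, the rigorous results known to us are linear; see Taylor [T] and Hansen [Ha].

We prove two theorems.

* **Theorem 3.1** allows any dimension, a curved boundary and phase, a smooth anisotropic energy depending on $(t,x)$, and a profile that neither decays nor is periodic. It covers pulses, wavetrains, fronts and almost periodic signals, with no small divisor condition. It holds up to the blow-up time of the amplitude.
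* **Theorem 3.2** returns to the half-plane of [CW] and assumes no phase and no profile. The load satisfies only $|(\varepsilon\partial)^\alpha g^\varepsilon|\le C_\alpha\varepsilon^2$. It may excite Rayleigh waves in both directions, as well as glancing and focusing bulk waves.

The data are $C^\infty$, and we do not track finite regularity. We do not pass through caustics of the Rayleigh phase, nor extend Theorem 3.2 to curved bodies or to $d\ge3$.

As in Guès [G] and [M, WW], we find exact solutions near accurate approximate ones. The stability argument combines time differentiation with elliptic regularity, following Shibata and Nakamura [SN] and [WW]. The main difficulty is to construct the approximate solutions, because the usual correctors are singular at low frequency. In [CW] one corrector is built, with the cutoff of Alterman and Rauch [AR]. Here we sum over all dyadic frequencies $1\le\lambda\le1/\varepsilon$ and expand the linear problem in powers of $1/\lambda$. The remainder is smooth and is solved exactly. Each nonlinear iteration then gains almost a factor $\varepsilon$.

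Section 2 derives and solves the amplitude equation. Section 3 states the theorems and proves stability. Sections 4 and 5 prove Theorem 3.1, and Section 6 proves Theorem 3.2.

**Notation.** We write $\partial=(\partial_t,\nabla)$, and $C_b^k$ for functions with bounded derivatives up to order $k$. All sources and solutions vanish for $t\le0$. Constants are independent of $\varepsilon\in(0,1/4]$. The Hilbert transform $\mathcal H$ has symbol $-i\operatorname{sgn}k$. Fix an even $\psi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $\lambda\in2^{\mathbb Z}$ set
$$\Delta_{\le\lambda}=\psi(D/\lambda),\qquad\Delta_\lambda=\Delta_{\le\lambda}-\Delta_{\le\lambda/2},\qquad a^\sharp=\sum_{\lambda\ge2}\Delta_\lambda a .$$

## 2. The amplitude equation on a curved boundary

### 2.1 The setting and the assumptions

Let $\Omega$ be a smooth domain that is bounded, or that agrees outside a ball with $\mathbb R^d$ or with a half-space. The density $\rho(x)\in C_b^\infty$ has a positive lower bound. The energy $W$ is $C_b^\infty$ for $F$ near $0$, and $\partial_FW(t,x,0)=0$. This includes perturbations of a smooth motion $\bar u$ of a body with energy $W_0$: take $W=W_0(x,\nabla\bar u+F)-\partial_FW_0(x,\nabla\bar u):F$.

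Write $\partial_FW=AF+N(F)$, where $A=\partial_F^2W(t,x,0)$. A source is a pair (body force, traction). Set
$$\mathcal DF=(-\operatorname{div}F,\ Fn|_{\partial\Omega}),\qquad P_Bu=(\rho u_{tt},0)+\mathcal D(B\nabla u),\qquad P=P_A .$$
Then (1.1) reads $Pu+\mathcal DN(\nabla u)=(0,g^\varepsilon)$. We assume Gårding's inequality.

**(H1)** $\int_\Omega A\nabla v:\nabla v\ge c\|v\|_{H^1}^2-C\|v\|_{L^2}^2$ for all $v\in H^1(\Omega)$, uniformly in $t$.

By Korn's inequality, (H1) holds for the usual positive definite elasticity tensors.

Near the boundary write $x=x'+r\nu(x')$, where $\nu=-n$, and put $y=(t,x')$. Fix a cutoff $\chi(r)$ supported in this collar and equal to $1$ near $0$. Let $\phi$ be defined on an open set $\mathcal U\subset[0,T_0]\times\partial\Omega$, with $d\phi=(\tau,\xi)\in C_b^\infty$. For $y\in\mathcal U$, consider the Hermitian form on $H^1(\mathbb R_+;\mathbb C^d)$ given by
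$$\mathfrak b_{\tau,\xi}(V,V)=\int_0^\infty A(iV\otimes\xi+V'\otimes\nu):\overline{(iV\otimes\xi+V'\otimes\nu)}-\rho\tau^2|V|^2\,dr,$$
with coefficients frozen at $y$. We assume that $\phi$ is a subsonic Rayleigh phase.

**(H2)** We have $\tau\neq0$, and $A(v\otimes\zeta):(v\otimes\zeta)>\rho\tau^2|v|^2$ for all $v\ne0$ and $\zeta\in\xi+\mathbb R\nu$. The kernel of $\mathfrak b_{\tau,\xi}$ is spanned by one function $V(y,r)$, of class $C_b^\infty$, normalized by $2\rho|\tau|\int_0^\infty|V|^2dr=1$.

We require $(\rho,A,d\phi,\nu)(y)$ to stay in a compact set of parameters satisfying these conditions. In an isotropic body, (H2) amounts to the eikonal equation $\phi_t^2=c_R^2|\nabla_{\partial\Omega}\phi|^2\ne0$, where $c_R$ is the local Rayleigh speed. For anisotropic bodies see [Ha].

### 2.2 Weakly nonlinear asymptotics

Let $u=U(y,\phi(y),r)$ for a profile $U(y,\sigma,r)$. Up to smooth multiples of $\partial_yU$ and $r\partial_\sigma U$, the gradient $\partial u$ equals
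$$\partial^fU=(\tau U_\sigma,\nabla^fU),\qquad\nabla^fU=U_\sigma\otimes\xi+U_r\otimes\nu .$$
The chain rule thus lets $\partial$, $\mathcal D$ and $P$ act on profiles. Give weight $1$ to $\partial_\sigma$ and $\partial_r$, weight $0$ to $\partial_y$, and weight $-1$ to $r$. Taylor expansion in $r$ gives $P=P_0+P_1+P_2$, where
$$P_0U=(\rho\tau^2U_{\sigma\sigma},0)+\mathcal D_0(A\nabla^fU),\qquad\mathcal D_0F=(-F_\sigma\xi-F_r\nu,\ -F\nu|_{r=0}),$$
with coefficients frozen at $r=0$. The interior and boundary parts of $P_1$ have weights $1$ and $0$. The operator $P_2$ has interior weight at most $0$ and no boundary part.

For $k>0$ put $V_k(r)=V(y,kr)$ and $V_{-k}=\overline{V_k}$. For $k\neq0$ put $\Gamma_k=ikV_k\otimes\xi+V_k'\otimes\nu$. Let $E$ and $\Gamma=\nabla^fE$ be the Fourier multipliers in $\sigma$ with these symbols. Define
$$\widehat{\Pi(f,g)}(k)=-i\operatorname{sgn}(\tau k)\Big(\int_0^\infty\hat f\cdot\overline{V_k}\,dr+\hat g\cdot\overline{V_k}(0)\Big).$$
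Green's formula gives
$$P_0E=0,\qquad\Pi P_0=0,\qquad\widehat{\Pi\mathcal D_0F}(k)=-i\operatorname{sgn}(\tau k)\int_0^\infty\hat F:\overline{\Gamma_k}\,dr.\tag{2.1}$$
On bounded functions these operators are applied block by block. Since $V$ decays exponentially, the kernels of $E\Delta_\lambda$ and $\lambda^{-1}\Gamma\Delta_\lambda$ are
$$O\big(\lambda e^{-c\lambda r}(1+\lambda|\sigma|)^{-J}\big)\quad\text{for all }J.\tag{2.2}$$

The operator $\Pi P_1E$ is real, homogeneous of degree $0$ in $k$, and of first order in $\partial_y$. Its first order part is found by replacing $(\tau,\xi)$ by $(\tau,\xi)-i\partial_y$ in $\mathfrak b$. Hence
$$\mathcal T:=\Pi P_1E=X+\kappa_0(y)+\kappa_1(y)\mathcal H,\qquad X=\partial_t-\operatorname{sgn}(\tau)\,(\partial_\xi\mathfrak b)(V,V)\cdot\nabla_{\partial\Omega},$$
with $X,\kappa_0,\kappa_1$ real. The integral curves of $X$ are the Rayleigh *rays*. Fix a closed union $\mathcal K$ of rays running from $t=0$ to $t=T_0$, at positive distance from the complement of $\mathcal U$.

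Put $N_2(F,F')=\frac12\partial_F^3W(y,0)(F,F',\cdot)$ and
$$\mathcal Q(a,a')=\Pi\mathcal D_0N_2(\Gamma a,\Gamma a').$$
This bilinear multiplier is homogeneous of degree $2$. For the load $\varepsilon^2G(y,\phi/\varepsilon)$ we seek $u\approx\varepsilon^2(Ew)(y,\phi/\varepsilon,r/\varepsilon)$. Applying $\Pi$ gives the amplitude equation for $w(y,\theta)$:
$$\mathcal Tw+\mathcal Q(w,w)=\Pi(0,G).\tag{2.3}$$
For a linear phase in a homogeneous half-space one may take $V$ independent of $y$. Then $\kappa_0=\kappa_1=0$, and (2.3) is the equation of [CW].

### 2.3 Well-posedness for bounded amplitudes

Let $G\in C_b^\infty$ be supported in $y\in\mathcal K$. We say that $G$ has **type** $m\in[0,1)$ if
$$\|\Delta_{\le\lambda}\partial_y^\alpha G\|_\infty\le C_\alpha\lambda^m\qquad\text{for }\lambda\le1 .$$
Every such $G$ has type $0$. A pulse $G\in H^\infty$ has type $1/2$, by Bernstein's inequality. A periodic profile of mean zero has every type.

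Let $Y^s$ be the space of sums $w=\sum\Delta_\lambda w$, taken modulo constants if $m=0$, with norm
$$\|w\|_{Y^s}=\sup_\lambda\max(\lambda^{-m},\lambda^s)\|\Delta_\lambda w\|_\infty .$$
Let $\mathcal Y_T$ consist of the $w(y,\theta)$, $t\le T$, that are supported in $\mathcal K$ and have all $y$-derivatives bounded in all $Y^s$. Thus $\Pi(0,G)\in\mathcal Y_{T_0}$. Put $M(w)=\sum_\lambda\lambda^2\|\Delta_\lambda w\|_\infty\lesssim\|w\|_{Y^3}$.

The next lemma, a paraproduct decomposition in the sense of Bony [Bo], shows that the principal part of $\mathcal Q$ is a transport term.

**Lemma 2.1.** *We have*
$$\|\Delta_\lambda\mathcal Q(\Delta_{\lambda_1}a,\Delta_{\lambda_2}a')\|_\infty\lesssim\frac{\lambda\lambda_1\lambda_2}{\max(\lambda,\lambda_1,\lambda_2)}\|\Delta_{\lambda_1}a\|_\infty\|\Delta_{\lambda_2}a'\|_\infty,\tag{2.4}$$
*and the left side vanishes unless the two largest frequencies are comparable. For $s\ge3$,*
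$$\Delta_\lambda\mathcal Q(a,a')=c_\lambda(a)\,\partial_\theta\Delta_\lambda a'+c_\lambda(a')\,\partial_\theta\Delta_\lambda a+R_\lambda,$$
*where $c_\lambda(a)$ is real, $|c_\lambda(a)|\lesssim\|a\|_{Y^2}$, and*
$$\max(\lambda^{-m},\lambda^s)\|R_\lambda\|_\infty\lesssim M(a)\|a'\|_{Y^s}+M(a')\|a\|_{Y^s}.$$

*Proof.* Estimate (2.4) follows from (2.1) and (2.2) by integrating in $r$. With $k=k_1+k_2$, the symbol of $\mathcal Q$ is
$$-\tfrac i2\operatorname{sgn}(\tau k)\int_0^\infty\partial_F^3W(\Gamma_{k_1},\Gamma_{k_2},\Gamma_{-k})\,dr .$$
Suppose $\lambda_1\le\lambda/16$. After multiplication by the symbol of $\Delta_\lambda$, this has the form $|k_1|\lambda\,\Theta(k_1/\lambda,k_2/\lambda)$, where $\Theta$ is smooth up to $k_1=0$ from either side. Setting the first argument of $\Theta$ to zero gives the symbol of $-\operatorname{sgn}(\tau)\,(\mathsf p(D)a)\,\partial_\theta\Delta_\lambda a'$, where
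$$\mathsf p(k_1)=\tfrac12\int_0^\infty\partial_F^3W\big(\Gamma_{k_1}(0),\Gamma_1(r),\Gamma_{-1}(r)\big)\,dr .$$
By the symmetry of $\partial_F^3W$, the same $\mathsf p$ serves for both signs of $k_2$, and $\mathsf p(-k_1)=\overline{\mathsf p(k_1)}$. So $c_\lambda(a)=-\operatorname{sgn}(\tau)\sum_{\lambda_1\le\lambda/16}\mathsf p(D)\Delta_{\lambda_1}a$ is real.

The Taylor remainder is $\lambda_1^2$ times a function of $(k_1/\lambda_1,k_2/\lambda)$ bounded in $C_c^\infty$. It therefore contributes at most $CM(a)\|a'\|_{Y^s}$. The case $\lambda_2\le\lambda/16$ is symmetric. In the remaining terms $\lambda_1\sim\lambda_2\gtrsim\lambda$. There (2.4) suffices, because $\lambda\max(\lambda^{-m},\lambda^s)$ increases with $\lambda$. ∎

**Proposition 2.2.** *(a) For $f\in\mathcal Y_{T_0}$ there is a maximal $T^*\in(0,T_0]$ such that $\mathcal Tw+\mathcal Q(w,w)=f$ has a unique solution in $\mathcal Y_T$ for all $T<T^*$. If $T^*<T_0$, then $\sup_\lambda\lambda^2\|\Delta_\lambda w\|_\infty$ is unbounded on $t<T^*$.*

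*(b) For $w,f\in\mathcal Y_T$, the equation $\mathcal Ta+2\mathcal Q(w,a)=f$ has a unique solution in $\mathcal Y_T$, and $f\mapsto a$ is continuous.*

*Along each ray, for $s\ge3$, these solutions satisfy*
$$\|w(t)\|_{Y^s}\lesssim\int_0^t\|f\|_{Y^s}+(1+M(w))\|w\|_{Y^s},\qquad\|a(t)\|_{Y^s}\lesssim\int_0^t\|f\|_{Y^s}+(1+\|w\|_{Y^{s+1}})\|a\|_{Y^s}.\tag{2.5}$$

*Proof.* **1.** Work on one ray and add a viscosity $-\varsigma\partial_\theta^2$. By Lemma 2.1, $\mathcal Q$ maps $Y^s\times Y^s$ to $Y^{s-1}$, so Duhamel's formula gives local solutions. Each block solves a scalar equation with operator $X+2c_\lambda(w)\partial_\theta-\varsigma\partial_\theta^2$. The maximum principle and Lemma 2.1 give (2.5) uniformly in $\varsigma$. The case $s=3$ gives a uniform time of existence, on which all higher norms stay bounded.

**2.** Differences satisfy a linear equation of type (b), since $\mathcal Q(w,w)-\mathcal Q(w',w')=\mathcal Q(w+w',w-w')$. This gives convergence as $\varsigma\to0$, and uniqueness. Difference quotients across rays satisfy such equations too. Their sources are controlled inductively, since the $y$-derivatives of $\mathcal Q$ obey (2.4). Derivatives along rays are read from the equation.

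**3.** Splitting the sum over $\lambda$ gives
$$M(w)\lesssim\big(1+\sup_\lambda\lambda^2\|\Delta_\lambda w\|_\infty\big)\log(e+\|w\|_{Y^3}).$$
If the supremum stays bounded, then (2.5) bounds all norms and the solution continues. ∎

## 3. Exact solutions

### 3.1 Main results

Put $\ell=|\log\varepsilon|$ if $m=0$, and $\ell=1$ if $m>0$.

**Theorem 3.1.** *Let $d\ge2$ and assume (H1) and (H2). Let $g^\varepsilon=\varepsilon^2G(y,\phi/\varepsilon)$, with $G$ of type $m\in[0,1)$, and let $w$ solve (2.3) on $t<T^*$. Fix $T<T^*$ and $K\ge1$. For small $\varepsilon$, problem (1.1) has a unique solution $u^\varepsilon\in C_b^2([0,T]\times\overline\Omega)$, and for $|\alpha|\le K$,*
$$\Big\|(\varepsilon\partial)^\alpha\Big(\frac{\partial u^\varepsilon}\varepsilon-\chi(r)\,(\partial^fEw)\big(y,\tfrac\phi\varepsilon,\tfrac r\varepsilon\big)\Big)\Big\|_\infty\le C\varepsilon\ell .\tag{3.1}$$
*If $m>0$, the function $u_0^\varepsilon=\varepsilon^2\chi\,(Ew)(y,\phi/\varepsilon,r/\varepsilon)$ satisfies*
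$$\|u^\varepsilon-u_0^\varepsilon\|_\infty\le C\varepsilon^{2+m},\qquad\varepsilon^{-1}\|\partial(u^\varepsilon-u_0^\varepsilon)\|_\infty+\|\partial^2(u^\varepsilon-u_0^\varepsilon)\|_\infty\le C\varepsilon .\tag{3.2}$$
*The constants are uniform over all translates $G(y,\theta+\theta_0)$.*

For pulses in the half-plane, the second bound in (3.2) replaces the bound $C_\delta\varepsilon^{1/4-\delta}$ of [CW]. Section 5 shows that the power of $\varepsilon$ in (3.1) and the time $T^*$ are sharp.

For the second theorem let $\Omega=\{(x,r):r>0\}\subset\mathbb R^2$, $\rho=1$ and $W=W(F)$. Let $A$ be isotropic, with wave speeds $0<c_S<c_P$ and Rayleigh speed $c$. This is the whole range of Lamé constants in [CW]. The phases $\phi_\pm=x\pm ct$ share the same $E$ and $\Gamma$. We write $\Pi,\mathcal Q$ for the operators of $\phi_+$, so those of $\phi_-$ are $-\Pi,-\mathcal Q$.

**Theorem 3.2.** *In this setting, let $g^\varepsilon$ be any family with $|(\varepsilon\partial)^\alpha g^\varepsilon|\le C_\alpha\varepsilon^2$ for all $\alpha$. Define $w_\pm^\varepsilon(t,\theta)$ by*
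$$\partial_tw_\pm^\varepsilon\pm\mathcal Q(w_\pm^\varepsilon,w_\pm^\varepsilon)=\pm\Pi(0,G_\pm^\varepsilon),\qquad G_\pm^\varepsilon(t,\theta)=\varepsilon^{-2}g^\varepsilon(t,\varepsilon\theta\mp ct).$$
*There is $T>0$ such that $w_\pm^\varepsilon$ are bounded in $Y^3$, with $m=0$, on $[0,T]$ uniformly in $\varepsilon$. Fix any such $T$, any $K\ge1$ and any $\delta>0$. For small $\varepsilon$, problem (1.1) has a unique solution $u^\varepsilon\in C_b^2([0,T]\times\overline\Omega)$, and for $|\alpha|\le K$,*
$$\Big\|(\varepsilon\partial)^\alpha\Big(\frac{\partial u^\varepsilon}\varepsilon-\sum_\pm(\partial_\pm^fEw_\pm^\varepsilon)\big(t,\tfrac{\phi_\pm}\varepsilon,\tfrac r\varepsilon\big)\Big)\Big\|_\infty\le C\varepsilon^{1/2-\delta}.$$

### 3.2 Basic estimates for the linearized problem

Since the data need not decay, we use the weights $\varpi=e^{-\langle x-x_0\rangle}$ and the norms
$$\|f(t)\|_s=\sum_{|\alpha|\le s}\|\varpi(\varepsilon\partial)^\alpha f(t)\|_{L^2(\Omega)},\qquad|f|_s=\sup_{t\le T,\ x_0}\|f(t)\|_s .$$
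For $s>d/2$ and $|\alpha|+|\alpha'|\le s$, the rescaled Sobolev inequalities are
$$\|f\|_\infty\lesssim\varepsilon^{-d/2}|f|_s,\qquad\|(\varepsilon\partial)^\alpha f\,(\varepsilon\partial)^{\alpha'}f'\|_0\lesssim\varepsilon^{-d/2}|f|_s\|f'\|_s .\tag{3.3}$$

**Lemma 3.3.** *Let $B$ be symmetric and uniformly close to $A$, with $\partial_tB$ bounded. If $P_Bv=(f,0)+\mathcal DF$, then*
$$\|\partial v(t)\|_0+\|v(t)\|_0\lesssim\int_0^t\|f\|_0+\|\partial_tF\|_0 .\tag{3.4}$$
*If $B=A$ and $v_j=(\varepsilon\partial_t)^jv$, then at each time*
$$\|\partial v\|_s\lesssim\sum_{j\le s}\big(\|\partial v_j\|_0+\|v_j\|_0\big)+\|F\|_s+\varepsilon\|f\|_{s-1}.\tag{3.5}$$

*Proof.* Testing with $\varpi^2v_t$ gives
$$\frac d{dt}\int\varpi^2\big(\tfrac12\rho|v_t|^2+\tfrac12B\nabla v:\nabla v-F:\nabla v\big)\lesssim\|\partial v\|_0\big(\|\partial v\|_0+\|f\|_0+\|F\|_0+\|F_t\|_0\big).$$
Apply (H1) to $\varpi v$, recover $v$ and $F$ by integration in time, and use Gronwall's lemma. This proves (3.4).

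By (H1), the static problem $\mathcal D(A\nabla v)=(f,0)+\mathcal DF$ has the standard elliptic estimate
$$\|v\|_{H^{i+1}}\lesssim\|f\|_{H^{i-1}}+\|F\|_{H^i}+\|v\|_{H^1},\qquad i\ge1,$$
which is local and so holds with weights. Multiply it by $\varepsilon^i$ and apply it to $v_j$, treating $\rho\partial_t^2v_j=\varepsilon^{-1}\rho\partial_tv_{j+1}$ as a source. Note also that $\varepsilon\nabla\partial_tv_j=\nabla v_{j+1}$. Thus $i$ scaled spatial derivatives of $\partial v_j$ are controlled by $i-1$ of $\partial v_{j+1}$, the right side of (3.5), and commutators of lower total order. Induction on $s$ and $i$ gives (3.5). ∎

For smooth coefficients and compactly supported sources, solutions exist by the variational theory [LM, Ch. 3, §8]. Estimate (3.4) removes the support condition. Any traction can be written as $(f,0)+\mathcal DF$. Time differentiation and Lemma 3.3, whose proof also works for $\varepsilon=1$, show that the forward solution operator $P^{-1}$ is continuous on $C_b^\infty$.

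### 3.3 Exact solutions near approximate ones

**Proposition 3.4.** *Let $s>d/2+1$. Suppose $u_a,F\in C_b^\infty$, $|(\varepsilon\partial)^\alpha\partial u_a|\le C_\alpha\varepsilon$ for all $\alpha$, and*
$$Pu_a+\mathcal DN(\nabla u_a)=(0,g^\varepsilon)+\mathcal DF,\qquad|F|_{s+2}=o(\varepsilon^{2+d/2}).$$
*For small $\varepsilon$, problem (1.1) has a unique solution $u\in C_b^2$ on $[0,T]$, and*
$$\|(\varepsilon\partial)^\alpha\partial(u-u_a)\|_\infty\lesssim\varepsilon^{-1-d/2}|F|_{s+2}\qquad\text{for }|\alpha|<s-d/2 .$$

We call $F$ the *residual stress* of $u_a$.

*Proof.* **1. The iteration.** Let $B=\partial_F^2W(t,x,\nabla u_a)$ and
$$\Phi(t,x,H)=\partial_FW(\nabla u_a+H)-\partial_FW(\nabla u_a)-BH .$$
We must solve $P_Bh+\mathcal D\Phi(\nabla h)=-\mathcal DF$. Given $h$, let $C_h=\partial_H\Phi(\nabla h)$, which is symmetric, and define $k$ by
$$P_Bk+\mathcal D\int_0^t\big(C_h\nabla k_t+\Phi_t(\nabla h)\big)\,dt'=-\mathcal DF .\tag{3.6}$$
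Here $\Phi_t$ is the partial derivative at fixed $H$. A fixed point $k=h$ solves our problem.

Put $[f]=\|f\|_s+\|\varepsilon f_t\|_s$ and $\langle h\rangle=\sup_{t,x_0}[\partial h]$. Take $h\in C_b^\infty$ with $\langle h\rangle\le\vartheta\varepsilon^{1+d/2}$, where $\vartheta$ is small and fixed. The function $\Phi$ vanishes to second order in $H$. So (3.3) gives
$$[C_h]\lesssim\vartheta\varepsilon^{1+d/2},\qquad|C_h|+|\varepsilon\partial_tC_h|\lesssim\vartheta\varepsilon,\qquad[\Phi_t(\nabla h)]\lesssim\vartheta\langle h\rangle .$$
The time derivative of (3.6) is a linear problem for $k_t$, with operator $P_{B+C_h}$ and a Volterra term $\mathcal D(B_t\nabla k)$. Successive approximations based on (3.4) solve it, and $k\in C_b^\infty$.

**2. High norm.** Let $k_j=(\varepsilon\partial_t)^jk$. For $1\le j\le s+1$,
$$P_{B+C_h}k_j=-\mathcal D\Big\{(\varepsilon\partial_t)^jF+[(\varepsilon\partial_t)^j,B]\nabla k+[(\varepsilon\partial_t)^{j-1},C_h]\nabla k_1+\varepsilon(\varepsilon\partial_t)^{j-1}\Phi_t(\nabla h)\Big\}.$$
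The time derivative of the braces has $\|\cdot\|_0$ norm at most
$$C\big(\varepsilon^{-1}|F|_{s+2}+[\partial k]+\vartheta\langle h\rangle\big).$$
For the first commutator, use $(\varepsilon\partial_t)^iB=O(\varepsilon)$ for $i\ge1$. For the second, apply (3.3) to $\varepsilon\partial_tC_h$ and $\nabla k_1$. The same bound holds for the time derivative of the stress sources in (3.6). So (3.4) controls $k_0,\dots,k_{s+1}$.

Now apply (3.5) to $k$ and to $k_1$. For $k$ the stress source consists of $F$, $(B-A)\nabla k$ and the integral in (3.6). For $k_1$ it consists of $(B-A+C_h)\nabla k_1$ and $\varepsilon(F_t+B_t\nabla k+\Phi_t)$. The terms $O(\varepsilon)[\partial k]$ are absorbed, and we obtain
$$[\partial k](t)\lesssim\varepsilon^{-1}|F|_{s+2}+\vartheta\langle h\rangle+\int_0^t[\partial k].$$
Hence $\langle k\rangle\lesssim\varepsilon^{-1}|F|_{s+2}+\vartheta\langle h\rangle$. For small $\vartheta$ and $\varepsilon$, the iterates starting from $0$ stay in the ball and satisfy $\langle h\rangle\lesssim\varepsilon^{-1}|F|_{s+2}$.

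**3. Low norm.** The difference $k-k'$ solves (3.6) with $F=0$ and with $\Phi_t(\nabla h)$ replaced by
$$\Xi=(C_h-C_{h'})\nabla k'_t+\Phi_t(\nabla h)-\Phi_t(\nabla h').$$
Since $|\nabla k'_t|+|\varepsilon\nabla k'_{tt}|\lesssim\vartheta$, we have
$$\|\Xi\|_0+\|\varepsilon\Xi_t\|_0\lesssim\vartheta\sum_{j\le1}\|(\varepsilon\partial_t)^j\partial(h-h')\|_0 .$$
By (3.4) for $j=0,1$, the map contracts in the supremum of the last sum. Interpolation and (3.3) give a $C_b^2$ fixed point with the stated bound.

**4. Uniqueness.** Any other $C_b^2$ solution has small gradient shortly after the last time up to which it agrees with $u$. The difference then solves a homogeneous problem to which (3.4) applies, so it vanishes. ∎

## 4. Approximate solutions

### 4.1 Classes of profiles

Profiles in this section are supported in $y\in\mathcal K$ and may depend on $\varepsilon$. Coefficients are extended smoothly to all $r\ge0$. An *atom of scale $\lambda$* is a function $f(y,\lambda\sigma,\lambda r)$ such that
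$$(1+z)^J|\partial^\alpha f(y,\theta,z)|\le C_{\alpha,J}\quad\text{for all }\alpha,J,$$
uniformly in $\varepsilon$ and $\lambda$. We use three classes.

* $\mathcal S^p$ consists of the dyadic sums $\sum_{1\le\lambda\le1/\varepsilon}\lambda^pU_\lambda$, where $U_\lambda$ is an atom of scale $\lambda$.
* $\mathcal B^p$ consists of the $a(y,\sigma)$ such that all $\Delta_{\le1}\partial_y^\alpha a$ are bounded and, for $\lambda\ge2$,
$$\|\Delta_\lambda\partial_y^\alpha a\|_\infty\le C_{\alpha,J}\,\lambda^p(1+\varepsilon\lambda)^{-J}.\tag{4.1}$$
* For $p<1$, $\mathcal R^p$ consists of the sources $(f,g)$ with $f\in\mathcal S^{p+1}$ and total force $g+\int_0^\infty f\,dr\in\mathcal B^p$.

The following rules are immediate. An operator of weight $j$ maps $\mathcal S^p$ to $\mathcal S^{p+j}$. For $j\ge0$ we have $\mathcal S^{p+j}\subset\varepsilon^{-j}\mathcal S^p$, and likewise for $\mathcal B$. If $a\in\mathcal B^p$, then $Ea^\sharp\in\mathcal S^p$; the blocks with $\lambda>1/\varepsilon$ are put in the last atom. For $p<0$, traces of $\mathcal S^p$ and $r$-integrals of $\mathcal S^{p+1}$ lie in $\mathcal B^p$.

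Consequently, for $p<1$ and $a\in\mathcal B^p$,
$$\begin{aligned}&\mathcal D_0\mathcal S^p,\quad P_0\mathcal S^{p-1},\quad P_1Ea^\sharp&&\text{lie in }\mathcal R^p,\\&(\mathcal D-\mathcal D_0)\mathcal S^p,\quad(P-P_0)\mathcal S^{p-1},\quad P_2Ea^\sharp&&\text{lie in }\mathcal R^{p-1}.\end{aligned}\tag{4.2}$$
Indeed, the total force of $\mathcal D_0F$ is $-\partial_\sigma\int F\xi\,dr\in\partial_\sigma\mathcal B^{p-1}$, and the same argument applies to $P_0U$. The operator $P_1E$ preserves $\sigma$-frequencies. The second line holds because $p-1<0$.

For nonlinear terms we use pointwise bounds. Let $\varrho=\varepsilon+r$. Write $U=\mathcal O(b)$ if $|\partial_y^\alpha\partial_{\sigma,r}^{\alpha'}U|\lesssim b\,\varrho^{-|\alpha'|}$ in the collar, for all $\alpha,\alpha'$. Summing atoms gives
$$\mathcal S^p\subset\mathcal O(\varrho^{-p})\quad(p>0),\qquad\mathcal S^0\subset\mathcal O(|\log\varepsilon|).\tag{4.3}$$
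Conversely, $U=\mathcal O(\varrho^{-p})$ implies $\chi U\in\mathcal S^p$, by a dyadic partition of unity in $\varrho$.

A function on $[0,T]\times\overline\Omega$ is said to lie in $\mathcal S^p$ if it equals $\chi U(y,\phi(y),r)+v$, with $U\in\mathcal S^p$ and $v$ bounded in $C_b^\infty$. Sources in $\mathcal R^p$ are defined likewise. Changing $\chi$ only changes $v$, so we omit $\chi$. In a nonlinear expression we regard $v$ as independent of $\sigma$. The result is the same expression in the smooth parts alone, plus a profile supported in $\mathcal K$.

### 4.2 The linear problem

Write $\Pi^\sharp h=(\Pi h)^\sharp$.

**Lemma 4.1.** *Let $p<1$ and $h\in\mathcal R^p$. Then $\Pi^\sharp h\in\mathcal B^p$. If $\Pi^\sharp h\in\mathcal B^{p-1}$, there is $U\in\mathcal S^{p-1}$ with $h-PU\in\mathcal R^{p-1}$.*

*Proof.* **1. The interior equation.** Write $h=(f,g)$, with $f=\sum\lambda^{p+1}f_\lambda$. Extend each atom to $r\in\mathbb R$, with the same bounds and with $\int_{\mathbb R}f_\lambda\,dr=0$. Then $f_\lambda$ is $\lambda^{-1}\partial_r$ of an atom.

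Let $\tilde\Delta_\kappa$ be the dyadic blocks in the two variables $(\sigma,r)$. For $\kappa\le\lambda$, the function $\tilde\Delta_\kappa f_\lambda$ is $(\kappa/\lambda)^2$ times an atom of scale $\kappa$. One factor $\kappa/\lambda$ comes from the derivative and one from the integration in $r$. Since $p<1$,
$$\sum_{\lambda\ge\kappa}\lambda^{p+1}(\kappa/\lambda)^2\lesssim\kappa^{p+1}.$$
For $\kappa>\lambda$, the function $\tilde\Delta_\kappa f_\lambda$ is $(\lambda/\kappa)^J$ times an atom of scale $\lambda$, for any $J$.

The interior part $L$ of $P_0$ is strongly elliptic in $(\sigma,r)$, by (H1) and (H2). The same estimates therefore hold for $\kappa^2L^{-1}\tilde\Delta_\kappa$. So $U'=\sum_{\kappa\ge2}L^{-1}\tilde\Delta_\kappa f$ lies in $\mathcal S^{p-1}$, and $f-LU'$ is an atom of scale $1$.

By (4.2), $h-P_0U'=(0,g')$ modulo $\bigcap_q\mathcal R^q$, with $g'\in\mathcal B^p$. Since $\Pi P_0=0$, we have $\Pi^\sharp h=\Pi^\sharp(0,g')$ modulo $\bigcap_q\mathcal B^q$. This proves the first claim.

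**2. The boundary condition.** By strong ellipticity, the Dirichlet problem for $L$ at frequency $k\ne0$ has a unique exponentially decaying solution. Its traction is $|k|Z_\pm(y)$ times the Dirichlet datum, where $\pm=\operatorname{sgn}k$. The matrix $Z_\pm$ is Hermitian, with kernel $\mathbb CV_k(0)$. So its partial inverse $Z_\pm^\dagger$ is smooth in $y$.

Let $U''\in\mathcal S^{p-1}$ be the solution with Dirichlet datum $|D|^{-1}Z_\pm^\dagger g'^\sharp$. The traction left over from $g'^\sharp$ is its orthogonal projection on $V_k(0)$. This is a multiplier of order $0$ applied to $\Pi^\sharp(0,g')$, so it lies in $\mathcal B^{p-1}$. Take $U=U'+U''$ and use (4.2). ∎

**Proposition 4.2.** *Let $p<1$ and $h\in\mathcal R^p$. Then $P^{-1}h\in\mathcal S^p$. If $h$ has a profile with $\Pi^\sharp h\in\mathcal B^{p-1}$, then $P^{-1}h\in\mathcal S^{p-1}$.*

*Proof.* Solve $\mathcal Ta=\Pi^\sharp h$ block by block, so that $a\in\mathcal B^p$. Then $h-PEa^\sharp$ satisfies the second hypothesis of Lemma 4.1. Hence there is $U_0\in\mathcal S^p$ with $h-PU_0\in\mathcal R^{p-1}$. Repeating this gives $U_j\in\mathcal S^{p-j}$ with $h-P\sum_{j<J}U_j\in\mathcal R^{p-J}$.

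Sum the series by Borel's method, keeping in $U_j$ only the atoms of scale at least $\Lambda_j$, where $\Lambda_j\to\infty$ fast enough. We obtain $U\in\mathcal S^p$ with $h-PU\in\bigcap_q\mathcal R^q$. This remainder is bounded in $C_b^\infty$, and so is its image under $P^{-1}$. This proves the first claim. The second follows from the first and Lemma 4.1. ∎

### 4.3 The nonlinear problem

Fix $T<T^*$, and put $\mu=\varepsilon^{2+m}$ and $\eta=\varepsilon\ell$. Let $\dot{\mathcal B}^m$ be the class defined by (4.1), with $p=m$, for all $\lambda\in2^{\mathbb Z}$. Thus $a\in\dot{\mathcal B}^m$ exactly when $\varepsilon^ma(y,\varepsilon\theta)$ is bounded in $\mathcal Y_T$.

The profile of $g^\varepsilon$ lies in $\mu\mathcal B^m$. The function $a_0=\varepsilon^2w(y,\sigma/\varepsilon)$ lies in $\mu\dot{\mathcal B}^m$ and solves
$$\mathcal Ta_0+\mathcal Q(a_0,a_0)=\Pi(0,g^\varepsilon).$$
By Proposition 2.2(b), $\mathcal T+2\mathcal Q(a_0,\cdot)$ is invertible on $\dot{\mathcal B}^m$. Put $\gamma_0=\Gamma a_0^\sharp$. For $a\in\dot{\mathcal B}^m$ we have
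$$N_2(\gamma_0,\Gamma a^\sharp)\in\mu\mathcal S^{2m+2}\subset\mathcal S^m,\qquad\big(\mathcal Q(a_0,a)-\mathcal Q(a_0^\sharp,a^\sharp)\big)^\sharp\in\mu\mathcal B^{m+1}\subset\mathcal B^{m-1}.\tag{4.4}$$
The first statement follows from (4.3) and its converse. The second follows from (2.4), since in each term one input frequency is bounded.

**Proposition 4.3.** *For every $n\ge1$ there is*
$$u_n\in Ea_0^\sharp+\mu\mathcal S^{m-1}+\mu\eta\,\mathcal S^m\tag{4.5}$$
*with residual stress $F_n\in\mu\eta^n\mathcal S^m$.*

*Proof.* We first note that (4.5) and (4.3) imply
$$\partial u_n=\mathcal O(\mu\varrho^{-m-1}),\qquad\partial u_n-\partial^fEa_0^\sharp=\mathcal O(\mu\ell\varrho^{-m}).\tag{4.6}$$
We also have
$$\mu\varrho^{-m-2}\le1,\qquad\mathcal O(\mu^2\ell\varrho^{-2m-1})\subset\mu^2\ell\,\mathcal S^{2m+1}\subset\mu\eta\,\mathcal S^m .\tag{4.7}$$

**1. The first step.** Let $u_1=P^{-1}\big((0,g^\varepsilon)-\mathcal DN_2(\gamma_0,\gamma_0)\big)$. By (4.2), (4.4) and the equation for $a_0$, the source $h=P(u_1-Ea_0^\sharp)$ lies in $\mu\mathcal R^m$, and $\Pi^\sharp h\in\mu\mathcal B^{m-1}$. Proposition 4.2 gives $u_1-Ea_0^\sharp\in\mu\mathcal S^{m-1}$.

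The residual stress is $F_1=N(\nabla u_1)-N_2(\gamma_0,\gamma_0)$. It consists of quadratic terms with a factor $\nabla u_1-\gamma_0$, quadratic terms with a factor $r$ from freezing the coefficients, and cubic terms. By (4.6) and (4.7), each is $\mathcal O(\mu^2\ell\varrho^{-2m-1})$. So $F_1\in\mu\eta\,\mathcal S^m$.

**2. The induction.** Solve
$$\mathcal Ta+2\mathcal Q(a_0,a)=-\Pi^\sharp\mathcal DF_n,\qquad a\in\mu\eta^n\dot{\mathcal B}^m .$$
Set $\gamma=\Gamma a^\sharp$ and
$$v=-P^{-1}\mathcal D\big(F_n+2N_2(\gamma_0,\gamma)\big),\qquad u_{n+1}=u_n+v .$$
As in step 1, $v-Ea^\sharp\in\mu\eta^n\mathcal S^{m-1}$. So $u_{n+1}$ satisfies (4.5), and
$$\nabla v=\mathcal O(\eta^n\mu\varrho^{-m-1}),\qquad\nabla v-\gamma=\mathcal O(\eta^n\mu\ell\varrho^{-m}).$$
The new residual stress is
$$F_{n+1}=\Big(\int_0^1N'(\nabla u_n+s\nabla v)\,ds-2N_2(\gamma_0,\cdot)\Big)\nabla v+2N_2(\gamma_0,\nabla v-\gamma).$$
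By (4.6) and (4.7), the large parenthesis is $\mathcal O(\mu\ell\varrho^{-m})$. Hence $F_{n+1}=\mathcal O(\eta^n\mu^2\ell\varrho^{-2m-1})$, and $F_{n+1}\in\mu\eta^{n+1}\mathcal S^m$. ∎

## 5. Error analysis and proof of Theorem 3.1

By (4.6), $|(\varepsilon\partial)^\alpha\partial u_n|\lesssim\varepsilon$. By (4.3), $|F_n|_{s+2}\lesssim\varepsilon^2\ell\eta^n$. Choose $s>K+d/2$ and $n>d/2+2$. Proposition 3.4 gives the exact solution, with $(\varepsilon\partial)^\alpha\partial(u^\varepsilon-u_n)=O(\varepsilon^3)$ for $|\alpha|\le K$.

The blocks of $a_0$ with $\lambda\le1$ contribute $O(\mu)$ to $\partial^fEa_0$. Since $\mu\varrho^{-m}\le\varepsilon^2$, estimate (3.1) follows from (4.6).

If $m>0$, those blocks also contribute only $O(\mu)$ to $Ea_0$, and (4.5) gives $u_n-Ea_0^\sharp=O(\mu)$. This proves the first bound in (3.2). The second follows from (3.1), because $Ew$ and its derivatives are then bounded. All the bounds used are invariant under translation in $\theta$. ∎

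**Sharpness.** Given $(y,\theta)$, translate $G$ so that the fast variable equals $\theta$ at $y$.

* *The rate.* Suppose the left side of (3.1), with $\alpha=0$, is $o(\varepsilon)$ for these translates. Since $(A\Gamma w)n=0$ at $r=0$, the boundary condition forces $G=N_2(\Gamma w,\Gamma w)n$ there. This fails for every small nonzero multiple of a given $G\not\equiv0$, because the right side is quadratically small.
* *The time.* By (3.1), $\partial_t^2u^\varepsilon(y)\to\tau^2\partial_\theta^2Ew(y,\theta,0)$. Since $V(y,0)\neq0$, the supremum of this limit over $\theta$ controls $\sup_\lambda\lambda^2\|\Delta_\lambda w\|_\infty$. If $T^*<T_0$, Proposition 2.2(a) shows that no $C^2$ bound uniform in $\varepsilon$ and $\theta_0$ holds on $[0,T^*)$.

## 6. Arbitrary loads on the half-plane

We now prove Theorem 3.2. The operators $E,\Gamma,\Pi,\mathcal Q$ act in the variable $x$, and $X_\pm=\partial_t\mp c\,\partial_x$. We use the following notation, in which all bounds hold for all $\alpha$, $s$ and $\delta>0$.

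* $f\prec b$ means $|(\varepsilon\partial)^\alpha f|\le C_{\alpha,\delta}\,\varepsilon^{-\delta}b$.
* $f\prec_2b$ means $|f|_s\le C_{s,\delta}\,\varepsilon^{-\delta}b$.
* An amplitude $a(t,x)$ has *size* $\beta$ if $\Delta_\lambda a\prec\beta$ uniformly in $\lambda\in2^{\mathbb Z}$. Here $\beta$ is a power of $\varepsilon$.

By (2.2), an amplitude of size $\beta$ has $\Gamma a\prec\beta/\varrho$. If a stress satisfies $F\prec\beta$, then $\Pi\mathcal DF$ has size $\beta$.

Suppose $f\prec\varepsilon^{-C}$ for some $C$. By interpolation, a bound $f\prec\beta$ or $f\prec_2\beta$ then needs to be checked only without derivatives. Lemma 3.3 gives such crude bounds for all solutions below.

### 6.1 The bulk waves

Let $H$ be the self-adjoint operator on $L^2(\Omega)$ defined by the form $\int A\nabla u:\nabla u$. By Korn's inequality this form is equivalent to $\|\nabla u\|^2$. We recall the eigenfunction expansion of $H$ [DG, S].

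At tangential frequency $k\neq0$, the only eigenvalue is $c^2k^2$. Its eigenfunction is $V_k$, and $\|V_k\|^2=1/(2c|k|)$. Let $\mathbb P$ be the orthogonal projection on these Rayleigh modes.

The rest of the spectrum is described by reflected plane waves. For $j=P,S$, put $q_j=(c_j^{-2}-p^2)^{1/2}$, nonnegative or with positive imaginary part. Put $e_P^\pm=(p,\pm q_P)$ and $e_S^\pm=(\mp q_S,p)$, and for $|p|<1/c_j$ let
$$\Psi_j(p,z)=e_j^-e^{-iq_jz}+\sum_{l=P,S}R_{jl}\,e_l^+e^{iq_lz}.$$
With $\zeta=c_S^{-2}-2p^2$ and $\mathsf D=\zeta^2+4p^2q_Pq_S$, the reflection coefficients are
$$R_{PP}=R_{SS}=\frac{4p^2q_Pq_S-\zeta^2}{\mathsf D},\qquad R_{PS}=-\frac{4pq_P\zeta}{\mathsf D},\qquad R_{SP}=\frac{4pq_S\zeta}{\mathsf D}.$$
The kernel of $\varphi(\sqrt H)(1-\mathbb P)$ is
$$\frac1{4\pi^2}\sum_j\int_0^\infty\!\!\int_{|p|<1/c_j}\varphi(\omega)\,e^{i\omega p(x-x')}\,\Psi_j(p,\omega r)\Psi_j(p,\omega r')^*\,\frac{\omega\,dp\,d\omega}{q_j}.\tag{6.1}$$

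The coefficients $R_{jl}$ are bounded. Indeed $|\mathsf D|\gtrsim\zeta^2+p^2|q_P|q_S$, so $\mathsf D$ can vanish on $|p|\le1/c_S$ only where $\zeta=q_P=0$. In that case $c_P^2=2c_S^2$ and $\zeta=2q_P^2$, and $|\mathsf D|\gtrsim|q_P|$ nearby.

**Lemma 6.1.** *Let $h=(0,g)+\mathcal DF$, where $g\prec\beta$, $F\prec\beta\varepsilon/\varrho$, and $F$ is supported in a fixed bounded range of $r$. Then $\Pi h$ has size $\beta$. If $X_\pm b_\pm=\pm\Pi h$, then*
$$e=\partial P^{-1}h-\chi\sum_\pm\partial_\pm^fEb_\pm$$
*has bounded support in $r$, and satisfies $e\prec\beta\varepsilon^{-1/2}$ and $e\prec_2\beta\varepsilon^{-1/4}$.*

*Proof.* **1. Reduction.** The size of $\Pi h$ follows from (2.1) and (2.2). The support property follows from finite speed of propagation.

The estimates are local. Cut off $g$ and $F$ outside a large fixed interval of $x$ around the point considered. This does not change $u=P^{-1}h$ near that point. By (2.2), it changes the block $\lambda$ of $\partial_\pm^fEb_\pm$ there by $O(\varepsilon^{-\delta}\beta\lambda(1+\lambda)^{-J})$, which is negligible. So is $(1-\chi)\partial_\pm^fEb_\pm\prec\beta$. We may therefore take $h$ compactly supported and drop $\chi$.

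Write $\mathbb Pu=Eb$. Green's formula and the normalization of $V_k$ give $b_{tt}-c^2b_{xx}=2c\,\partial_x\Pi h$. Hence $b=b_++b_-$ and $b_t=c\,\partial_x(b_+-b_-)$. Therefore $e=\partial v$, where
$$v=(1-\mathbb P)u=\int_0^t\frac{\sin((t-t')\sqrt H)}{\sqrt H}(1-\mathbb P)h(t')\,dt' .$$
We split $v$ dyadically in $\omega=\sqrt H$, and put $\Lambda=\varepsilon^{-1-\delta}$. The part $\omega\lesssim1$ has a bounded kernel and contributes $O(\varepsilon^{-\delta}\beta)$.

**2. Frequencies $\omega\sim\lambda\le\Lambda$.** By (6.1), this part of $\partial v$ is a finite sum of terms $\mathsf K*g$ and $\lambda\int\mathsf K*F(\cdot,r')\,dr'$. The convolutions are in $(t,x)$, and for $t>0$
$$\mathsf K(t,x)=\lambda\iint e^{i\omega(\pm t+\Phi(p))}\,\tilde\psi(\omega/\lambda)\,\mathsf a(p)\,d\omega\,dp,\qquad\Phi=px\pm q_jr\pm q_lr'.$$
Here $\tilde\psi\in C_c^\infty(0,\infty)$ and $\operatorname{Im}\Phi\ge0$. The amplitude $\mathsf a$ is semialgebraic, supported in $|p|\le1/c_S$, and satisfies $|\mathsf a|\lesssim\sum_j\big||p|-1/c_j\big|^{-1/2}$.

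We claim that on bounded sets of $(t,x)$, uniformly in $r$ and $r'$,
$$\|\mathsf K\|_{L^1}\lesssim\lambda^{1/2}\log(2\lambda).\tag{6.2}$$
This is the familiar half-derivative loss of planar wave propagators [SSS], here with singular glancing directions.

For fixed $p$, the $\omega$-integral is bounded in $L^1_t(\mathbb R)$. On the set where $|\Phi'|>\lambda^{-1/2}|\mathsf a|$, integrate by parts in $p$, which gains a factor $1/\omega$. By semialgebraicity, this set splits into a bounded number of intervals on which the real and imaginary parts of $\mathsf a/\Phi'$ are monotone. That number is independent of $x,r,r',\lambda$. Since $|\mathsf a/\Phi'|\le\lambda^{1/2}$, the contribution is $O(\lambda^{1/2})$.

On the complement, each $p$ confines $x$ to an interval of length at most $2\lambda^{-1/2}|\mathsf a(p)|$. The contribution is at most
$$C\lambda\int|\mathsf a|\min(1,\lambda^{-1/2}|\mathsf a|)\,dp\lesssim\lambda^{1/2}\log(2\lambda).$$
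This proves (6.2). Since $\int\|F(\cdot,r')\|_\infty dr'\lesssim\beta\varepsilon^{1-\delta}$, these frequencies contribute $O(\beta\varepsilon^{-1/2-C\delta})$ for bounded $x$.

**3. Frequencies $\omega\gtrsim\Lambda$.** Call this part $v_\infty$. The trace inequality gives
$$\|H^{-1/2}1_{\sqrt H\gtrsim\Lambda}\,\partial_t^jh\|_{L^2}\lesssim\|\partial_t^jF\|_{L^2}+\Lambda^{-1/2}\|\partial_t^jg\|_{L^2}\lesssim\beta\varepsilon^{1/2-j-\delta}.$$
Integrate by parts repeatedly in $t'$. Each step after the first gains $(\varepsilon\Lambda)^{-1}=\varepsilon^\delta$. Hence $\|\partial v_\infty\|_{L^2}\lesssim\beta\varepsilon^{1/2-\delta}$.

We also have $\|\partial v_\infty\|_{H^j}\lesssim\varepsilon^{-C}\Lambda^j$, with $C$ independent of $j$, since this holds for $u$, for $\mathbb Pu$ and for $v-v_\infty$. The Gagliardo–Nirenberg inequality with large $j$ gives $\|\partial v_\infty\|_\infty\lesssim\Lambda\beta\varepsilon^{1/2-2\delta}$. As $\delta$ is arbitrary, $\partial v\prec\beta\varepsilon^{-1/2}$ for bounded $x$.

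**4. Energy.** Since $\mathbb P$ commutes with $H$, steps 2 and 3 give
$$\frac12\frac d{dt}\big(\|v_t\|^2+\|H^{1/2}v\|^2\big)=\int_\Omega F:\nabla v_t+\int_{\partial\Omega}g\cdot v_t\lesssim\beta^2\varepsilon^{-1/2-\delta}.$$
This is the $L^2$ bound. ∎

### 6.2 Decoupling of the two Rayleigh waves

**Lemma 6.2.** *Let $a_\pm$ and $X_\pm a_\pm$ have size $\beta$, and let $a'_\pm$ and $X_\pm a'_\pm$ have size $\beta'$. Put $\gamma=\chi\Gamma(a_++a_-)$ and $\gamma'=\chi\Gamma(a'_++a'_-)$. Then the solutions of*
$$X_\pm d_\pm=\Pi\mathcal DN_2(\gamma,\gamma')-\mathcal Q(a_\pm,a'_\pm)$$
*have size $\beta\beta'/\varepsilon$.*

*Proof.* This is the usual integration by parts of nonresonant terms. Removing $\chi$ changes the source by a term of size $\beta\beta'$. For any amplitudes $a,a'$ of sizes $\beta,\beta'$, summing (2.4) shows that
$$\partial_x^{-1}\mathcal Q(a,a'),\qquad\mathcal Q(a,\partial_x^{-1}a'^\sharp),\qquad\mathcal Q(a,a'-a'^\sharp)$$
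have size $\beta\beta'/\varepsilon$.

Take the sign $+$, and put $\tilde a=\partial_x^{-1}a_-'^\sharp$. Since $2c\,\partial_x=X_--X_+$,
$$2c\,\mathcal Q(a_-,a'_-)=\partial_x^{-1}\mathcal Q(X_-a_-,a'_-)+\partial_x^{-1}\mathcal Q(a_-,X_-a'_-)-X_+\partial_x^{-1}\mathcal Q(a_-,a'_-),$$
$$2c\,\mathcal Q(a_+,a_-'^\sharp)=\mathcal Q(a_+,X_-\tilde a)+\mathcal Q(X_+a_+,\tilde a)-X_+\mathcal Q(a_+,\tilde a).$$
The term $\mathcal Q(a_-,a'_+)$ is symmetric. So the source is $f_1+X_+f_2$, with $f_1$ and $f_2$ of size $\beta\beta'/\varepsilon$. Integrate along $X_+$. The sign $-$ is treated in the same way. ∎

### 6.3 Proof of Theorem 3.2

Estimates (2.5) involve no time derivatives of the source. They give a uniform $T>0$, and they show that a bound in $Y^3$ implies bounds in every $Y^s$. Derivatives $\varepsilon\partial_t$ are read from the equation.

Let $a_\pm=\varepsilon^2w_\pm^\varepsilon(t,\phi_\pm/\varepsilon)$. Then $a_\pm$ and $X_\pm a_\pm$ have size $\varepsilon^2$, without the loss $\varepsilon^{-\delta}$, and
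$$X_\pm a_\pm\pm\mathcal Q(a_\pm,a_\pm)=\pm\Pi(0,g^\varepsilon).$$
The strain $\gamma=\chi\Gamma(a_++a_-)$ satisfies $\gamma\prec\varepsilon^2/\varrho$, and so $\gamma\prec_2\varepsilon^{3/2}$.

**1. The leading term.** Let $u_1=P^{-1}\big((0,g^\varepsilon)-\mathcal DN_2(\gamma,\gamma)\big)$. Apply Lemma 6.1 with $\beta=\varepsilon^2$. By Lemma 6.2, $b_\pm-a_\pm$ has size $\varepsilon^3$. Therefore
$$\partial u_1-\chi\sum_\pm\partial_\pm^fEa_\pm\prec\varepsilon^{3/2},\tag{6.3}$$
and $e_1=\nabla u_1-\gamma$ satisfies $e_1\prec\varepsilon^{3/2}$ and $e_1\prec_2\varepsilon^{7/4}$.

**2. Interactions of bulk waves.** Let $u_2=-P^{-1}\mathcal DN_2(e_1,e_1)$. The stress here is $\prec\varepsilon^3$. So Lemma 6.1 applies with $\beta=\varepsilon^2$, and its amplitudes $b_\pm$ have size $\varepsilon^3$. Thus $\partial u_2\prec\varepsilon^{3/2}$. The stress is also $\prec_2\varepsilon^{13/4}$, so (3.4) gives $\partial u_2\prec_2\varepsilon^{9/4}$.

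**3. Action of bulk waves on the Rayleigh waves.** Let $F=2N_2(\gamma,e_1+\nabla u_2)\prec\varepsilon^{7/2}/\varrho$, and solve
$$X_\pm a'_\pm\pm2\mathcal Q(a_\pm,a'_\pm)=\mp\Pi\mathcal DF .$$
By (2.5), $a'_\pm$ and $X_\pm a'_\pm$ have size $\varepsilon^{5/2}$. Put $\gamma'=\chi\Gamma(a'_++a'_-)\prec\varepsilon^{5/2}/\varrho$, and
$$u_3=-P^{-1}\mathcal D\big(F+2N_2(\gamma,\gamma')\big).$$
Lemma 6.1 with $\beta=\varepsilon^{5/2}$, together with Lemma 6.2, gives $\partial u_3\prec\varepsilon^{3/2}$ and $e_3=\nabla u_3-\gamma'\prec\varepsilon^2$.

**4. Conclusion.** Let $u_a=u_1+u_2+u_3$. Then $\nabla u_a=\gamma+e_1+z$, where $z=\nabla u_2+\gamma'+e_3$ satisfies $z\prec\varepsilon^{3/2}$ and $z\prec_2\varepsilon^2$. The residual stress of $u_a$ is
$$\big(N(\nabla u_a)-N_2(\nabla u_a,\nabla u_a)\big)+2N_2(\gamma,e_3)+N_2(z,2e_1+z).$$
Each of the three terms is $\prec_2\varepsilon^{7/2}$, which is $o(\varepsilon^3)$. Also $|(\varepsilon\partial)^\alpha\partial u_a|\lesssim\varepsilon$. Proposition 3.4 with $d=2$ gives the exact solution, with
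$$(\varepsilon\partial)^\alpha\partial(u^\varepsilon-u_a)=O(\varepsilon^{3/2-\delta}),\qquad|\alpha|\le K .$$
Removing $\chi$ in (6.3) costs $O(\varepsilon^2)$. With the bounds on $\partial u_2$ and $\partial u_3$, this proves the theorem. ∎

**Remark 6.3.** The exponent $1/2$ cannot be increased, even for quadratic $W$. Fix $\mathbf x_*\in\Omega$. Let $\varphi$ solve the wave equation with speed $c_P$ in the whole plane, with zero initial velocity and initial value $\varepsilon^4b(\mathbf x)\cos(|\mathbf x-\mathbf x_*|/\varepsilon)$. Here $b\ge0$ is a bump function supported in $r<0$, within distance $c_PT$ of $\mathbf x_*$. Then $u=\nabla\varphi$ solves (1.1), and its traction satisfies the hypothesis of Theorem 3.2. The phases of this traction are supersonic, so $w_\pm^\varepsilon=O(\varepsilon)$. The incoming cylindrical wave gains the classical factor $\varepsilon^{-1/2}$ at its focus, so $|\nabla u|$ reaches the order $\varepsilon^{3/2}$ at $\mathbf x_*$.

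## References

[AR] D. Alterman, J. Rauch, Diffractive nonlinear geometric optics for short pulses, *SIAM J. Math. Anal.* 34 (2003), 1477–1502.

[B] S. Benzoni-Gavage, Local well-posedness of nonlocal Burgers equations, *Differential Integral Equations* 22 (2009), 303–320.

[BC] S. Benzoni-Gavage, J.-F. Coulombel, Amplitude equations for weakly nonlinear surface waves in variational problems, arXiv:1510.01119.

[Bo] J.-M. Bony, Calcul symbolique et propagation des singularités pour les équations aux dérivées partielles non linéaires, *Ann. Sci. École Norm. Sup.* 14 (1981), 209–246.

[CW] J.-F. Coulombel, M. Williams, Geometric optics for surface waves in nonlinear elasticity, *Mem. Amer. Math. Soc.* 263 (2020), no. 1271; arXiv:1604.04546.

[DG] Y. Dermenjian, J.-C. Guillot, Scattering of elastic waves in a perturbed isotropic half space with a free boundary. The limiting absorption principle, *Math. Methods Appl. Sci.* 10 (1988), 87–124.

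[G] O. Guès, Développement asymptotique de solutions exactes de systèmes hyperboliques quasilinéaires, *Asymptotic Anal.* 6 (1993), 241–269.

[Ha] S. Hansen, Subsonic free surface waves in linear elasticity, arXiv:1302.4860.

[H1] J. K. Hunter, Nonlinear surface waves, *Contemp. Math.* 100 (1989), 185–202.

[H2] J. K. Hunter, Short-time existence for scale-invariant Hamiltonian waves, *J. Hyperbolic Differ. Equ.* 3 (2006), 247–267.

[La] R. W. Lardner, Nonlinear surface waves on an elastic solid, *Int. J. Engng Sci.* 21 (1983), 1331–1342.

[LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.

[M] A. Marcou, Rigorous weakly nonlinear geometric optics for surface waves, *Asymptot. Anal.* 69 (2010), 125–174.

[S] P. Sécher, Étude spectrale du système différentiel 2×2 associé à un problème d'élasticité linéaire, *Ann. Fac. Sci. Toulouse Math.* (6) 7 (1998), 699–726.

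[SN] Y. Shibata, G. Nakamura, On a local existence theorem of Neumann problem for some quasilinear hyperbolic systems of 2nd order, *Math. Z.* 202 (1989), 1–64.

[SSS] A. Seeger, C. Sogge, E. Stein, Regularity properties of Fourier integral operators, *Ann. of Math.* 134 (1991), 231–251.

[ST] M. Sablé-Tougeron, Existence pour un problème de l'élastodynamique Neumann non linéaire en dimension 2, *Arch. Rational Mech. Anal.* 101 (1988), 261–292.

[T] M. Taylor, Rayleigh waves in linear elasticity as a propagation of singularities phenomenon, in *Partial Differential Equations and Geometry (Park City, 1977)*, Dekker, 273–291.

[WW] A. Wheeler, M. Williams, Geometric optics for Rayleigh wavetrains in d-dimensional nonlinear elasticity, arXiv:1801.00323.
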